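\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\PG}{\underline P_{\Gamma}}
\newcommand{\Ppd}{\underline P_{\mathrm{pd}}}
\newcommand{\Psl}{\underline P_{\mathrm{sl}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Partial Identification and Inference for\\ Distributions of Treatment Effects under Rank Slippage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper bounds the conditional distribution of treatment effects when a person's two potential ranks are independent draws from one unobserved, person-specific distribution. This nonparametric model contains rank invariance, independence, and the usual positively dependent copula families. For all continuous marginals, an explicit convex program gives bounds within $0.016$ of the sharp ones, and we find the exact worst-case error factor. If the treatment improves outcomes in the sense of stochastic dominance, the share who gain exceeds the share who lose by at least half of the Mann--Whitney net benefit, and one half is the best constant. When the ranks are only exchangeable, or have bounded asymmetry, we give the sharp bounds in closed form. We also allow an endogenous treatment, construct finite-sample confidence bands, and determine the sample size needed to show that a majority benefits.
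\end{abstract}

\section{Introduction}

This paper asks how many people benefit from a treatment. An experiment identifies the marginal distributions of the potential outcomes, and the sharp bounds that these imply for the distribution of treatment effects are due to \citet{Mak} and \citet{Rus}; see \citet{FP} and \citet{FR}. \citet{Lee} develops estimation and inference for the conditional version of these bounds and extends them to endogenous treatments. The main obstacle to using them is their width. If a treatment shifts a normal outcome by $0.3$ standard deviations, they say only that between $12\%$ and $100\%$ of people benefit. One can obtain a single number by assuming rank invariance or by choosing a copula, as in \citet{HSC}, but it is then unclear how much of the answer comes from that choice.

We start from a standard account of why rank invariance fails. Each person has a latent type, and her rank under either treatment differs from what her type predicts by an unsystematic slippage. This is the motivation for rank similarity in \citet{CH}. We formalize it by assuming that the two potential ranks are i.i.d.\ given the type. The type may have any dimension, and the distribution of the slippage may depend on it in any way.\footnote{Rank similarity alone requires identical conditional distributions and leaves the copula unrestricted. Our model adds conditional independence.} The model contains every Gaussian and Student copula with nonnegative correlation, every Archimedean copula generated by a frailty, and all mixtures of these.

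Our main result locates the sharp bounds in this model for all continuous marginals. Let $r$ be the probability, under rank invariance, that the effect exceeds a given threshold. Then the sharp lower bound on that probability lies between
\[
\frac12\Big(r+\frac Hr\Big)\qquad\text{and}\qquad\frac12\Big(r+c_*\frac Hr\Big),\qquad c_*\equiv\frac{4+3\sqrt2}{8}=1.0303\ldots,
\]
where $H$ is the value of a convex program defined by the marginals. The constant $c_*$ cannot be reduced. A closed-form lower bound on $H$ is accurate for smooth location shifts. In the example above, the sharp lower bound rises from $12\%$ to $54.2\%$, while independent potential outcomes would give $58.4\%$. We also derive exact sharp bounds under a weaker condition that only limits the asymmetry of the copula. These tend to the Makarov bounds as the limit is relaxed.

The new bounds are discontinuous in the marginals, so we do not use the delta method of \citet{FS} on which \citet{Lee} relies. We construct confidence bands that are valid in finite samples. We also show that, with $n$ observations per arm and normal outcomes, the smallest shift for which one can establish that a majority benefits is of order $(n\log n)^{-1/3}$.

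The closest study is \citet{FL}, who tighten the Makarov bounds by assuming that each potential outcome is stochastically increasing in the other. Their assumption and ours are not nested, and they behave differently for small effects. As a positive location shift tends to zero, their lower bound on the share who benefit tends to zero, whereas ours stays above one half. Other approaches use panel data \citep{Cal}, monotone treatment response \citep{CW}, or a one-parameter family of couplings \citep{Lia}. The paper also bears on the paradox of \citet{Han}: the Mann--Whitney probability can favor a treatment that harms most people. \citet{Fay} bound the individual-level probability with the copula left unrestricted. We show that stochastic dominance and rank slippage together exclude the paradox, with a sharp margin.

The proofs draw on ideas from combinatorial probability. The least favorable types have widely separated support points, as in \citet{MS}, and the convex program is an analogue of the graph entropy of \citet{Kor}. The factor one half is a relative of the symmetrization inequality of \citet{SW} and the 123 theorem of \citet{AY}, which concern a single i.i.d.\ pair. \citet{CFP} minimize a cost over mixtures of i.i.d.\ laws with a fixed marginal, and show that independence is optimal when the cost is positive definite. Our cost is not positive definite, and independence is not optimal. To our knowledge, the bounds below have not been derived before.

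Section \ref{sec:id} contains the identification results. Section \ref{sec:est} gives the confidence bands and Section \ref{sec:asy} the detection boundary. Section \ref{sec:num} evaluates the bounds for normal outcomes, and Section \ref{sec:con} concludes. Proofs are in the Appendix.

We write $\lambda$ for Lebesgue measure, $z_+=\max(z,0)$, and $\Phi$ and $\varphi$ for the standard normal distribution and density functions. A copula is a probability measure on $(0,1)^2$ with uniform marginals. A superscript $t$ on a set or a measure exchanges the two coordinates.

\section{Model and Identification}\label{sec:id}

\subsection{Identification Under Unconfoundedness}

Let $D\in\{0,1\}$ be the treatment, $Y_0$ and $Y_1$ the potential outcomes, and $X$ a vector of covariates. We observe $(Y,D,X)$ with $Y=Y_D$. Fix a value $x$. In this section all probabilities are conditional on $X=x$, and we suppress $x$ in the notation. Let $F_d$ be the distribution function of $Y_d$ and $Q_d(u)\equiv\inf\{y:F_d(y)\ge u\}$. The parameter of interest is the distribution function $F_\Delta$ of $\Delta\equiv Y_1-Y_0$.

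\begin{assumption}\label{a:cont} $F_0$ and $F_1$ are continuous, and $0<\Pr(D=1)<1$. \end{assumption}
\begin{assumption}\label{a:unc} $(Y_0,Y_1)$ is independent of $D$ given $X$. \end{assumption}

We maintain Assumption \ref{a:cont} throughout. The potential ranks $U_d\equiv F_d(Y_d)$ are then uniform, and $Y_d=Q_d(U_d)$ almost surely. Under Assumption \ref{a:unc}, the data identify $F_0$ and $F_1$ and place no restriction on the copula $\mu$ of $(U_0,U_1)$. We consider three restrictions, in increasing order of strength.

\begin{assumption}[Bounded asymmetry]\label{a:gam} $\mu\le\Gamma\mu^t$ for a given $\Gamma\in[1,\infty)$. \end{assumption}
\begin{assumption}[Positive definiteness]\label{a:pd} $\mu=\mu^t$, and $\operatorname{Cov}(g(U_0),g(U_1))\ge0$ for every bounded measurable $g$. \end{assumption}
\begin{assumption}[Rank slippage]\label{a:sl} $U_0$ and $U_1$ are i.i.d.\ conditional on some latent variable. \end{assumption}

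Assumption \ref{a:gam} says that a move from one rank to another is at most $\Gamma$ times as likely as the reverse move. The case $\Gamma=1$ is exchangeability. Assumption \ref{a:pd} is the positive definite dependence of \citet{Sha}. It follows from Assumption \ref{a:sl}, under which the covariance is the variance of a conditional mean. None of the three can be tested from the marginals.

One definition lets us treat lower and upper bounds together. Call a Borel set $E\subset(0,1)^2$ a \emph{staircase} if $(u,v)\in E$, $u'\le u$ and $v'\ge v$ imply $(u',v')\in E$. The relevant examples are
\[
E^-_\delta\equiv\{(u,v):Q_1(u)-Q_0(v)\le\delta\},\qquad E^+_\delta\equiv\{(u,v):Q_1(v)-Q_0(u)>\delta\},
\]
for which $F_\Delta(\delta)=\mu^t(E^-_\delta)=1-\mu(E^+_\delta)$. Let $\PG(E)$, $\Ppd(E)$ and $\Psl(E)$ be the infima of $\mu(E)$ under the three assumptions. Each class of copulas is convex and closed under transposition. With $\underline P$ denoting the relevant infimum, the closure of the identified set of $F_\Delta(\delta)$ is therefore
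\begin{equation}\label{eq:set}
\big[\,\underline P(E^-_\delta),\ 1-\underline P(E^+_\delta)\,\big].
\end{equation}

An interval $[u,v]\subset(0,1)$ is a \emph{window} of $E$ if $(v,u)\in E$, or equivalently if $[u,v]^2\subset E$. For example, anyone whose two ranks lie in one window of $E^+_0$ benefits, even if the treatment lowers her rank. Let $R\equiv\{u:(u,u)\in E\}$, which is the union of the windows, and define
\[
r\equiv\lambda(R),\qquad w(u)\equiv\lambda\{v\ge u:(v,u)\in E\},\qquad M\equiv\sup_u w(u),\qquad S\equiv\int_0^1w(u)\,du .
\]
For the two examples these quantities are as follows.
\begin{center}
\begin{tabular}{ccc}\hline
 & $E^-_\delta$ & $E^+_\delta$\\\hline
$r$ & $\lambda\{u:Q_1(u)-Q_0(u)\le\delta\}$ & $\lambda\{u:Q_1(u)-Q_0(u)>\delta\}$\\
$w(u)$ & $(F_1(Q_0(u)+\delta)-u)_+$ & $(F_0(Q_1(u)-\delta)-u)_+$\\
$M$ & $\sup_y(F_1(y+\delta)-F_0(y))_+$ & $\sup_y(F_0(y-\delta)-F_1(y))_+$\\
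$S$ & $\int(F_1(y+\delta)-F_0(y))_+\,dF_0(y)$ & $\int(F_0(y-\delta)-F_1(y))_+\,dF_1(y)$\\\hline
\end{tabular}
\end{center}
Thus $r$ is the value under rank invariance, $M$ is the Makarov bound, and $S$ is the area between the P--P plot and the diagonal, on one side of the diagonal.

\begin{theorem}\label{t:gam} For every staircase $E$ and every $\Gamma\ge1$,
\[
\PG(E)=B_\Gamma(E)\equiv\max\Big\{M,\ \frac{r+(\Gamma-1)M}{\Gamma+1}\Big\}.
\]
\end{theorem}

The proof is elementary, and the result is easy to read when the ranks are exchangeable. If a share $r$ of the quantile treatment effects is at most $\delta$, then \eqref{eq:set} is the Makarov interval intersected with $[r/2,(1+r)/2]$. Exchangeability never pushes a lower bound above one half, however, unless the Makarov bound is already there. The stronger assumptions do.

To state the main result, call a measurable $a:R\to(0,\infty)$ \emph{feasible} if $\int_Wa\le1$ for every window $W$, and consider the convex program
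\begin{equation}\label{eq:H}
H\equiv\inf\Big\{\int_R\frac{du}{a(u)}:\ a\text{ is feasible}\Big\}.
\end{equation}
With the convention $0/0=0$, define
\[
B_H(E)\equiv\frac12\Big(r+\frac Hr\Big),\qquad B_S(E)\equiv\frac12\Big(r+\frac{\max(S,M^2)}{r}\Big).
\]

\begin{theorem}\label{t:main} Let $E$ be any staircase and $c_*=(4+3\sqrt2)/8$.
\begin{enumerate}
\item[(i)] The sharp bounds satisfy
\[
\frac12\Big(r+\frac Hr\Big)\ \le\ \Ppd(E)\ \le\ \Psl(E)\ \le\ \frac12\Big(r+c_*\frac Hr\Big).
\]
\item[(ii)] The last two inequalities are equalities for $E_0^+$ when $Y_0$ and $Y_1-1/\sqrt2$ are uniform on $(0,1)$. Hence $c_*$ is the best constant.
\item[(iii)] $\max(S,M^2)\le H\le rM$. In particular, $\max(M,r/2)\le B_S(E)\le B_H(E)$, and $B_H(E)$ is within $0.016M$ of both sharp bounds.
\end{enumerate}
\end{theorem}

The intuition is simplest for $E^+_0$ with $r=1$. By symmetry, half of the people whose ranks do not share a window move up, and they benefit. All of those whose ranks share a window benefit. The problem is thus to make the chance of sharing a window as small as possible. The least favorable types put their mass on points that lie in different windows, and $a$ is the density of those points. Two independent draws still coincide with positive probability, which produces the term $H/r$.

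Let $\theta\equiv\int F_0\,dF_1$ be the Mann--Whitney probability, that is, the chance that a treated person does better than an independently drawn untreated person. Its net benefit is $2\theta-1$.

\begin{corollary}\label{c:mw}
(i) If Assumption \ref{a:pd} holds and $F_1\le F_0$, then
\[
\Pr(\Delta>0)-\Pr(\Delta<0)\ \ge\ \tfrac12(2\theta-1).
\]
If also $Q_1>Q_0$ almost everywhere, then $\Pr(\Delta>0)-\frac12\ge\frac12(\theta-\frac12)$.

(ii) Let $F_0$ have a density of bounded variation and let $F_1=F_0(\cdot-\tau)$. Under either Assumption \ref{a:pd} or Assumption \ref{a:sl}, the infimum of the left side of each inequality in (i), divided by the right side, tends to one as $\tau\downarrow0$.
\end{corollary}

Stochastic increasingness cannot give such a conclusion. To see this, consider a copula of the type in \citet{MO}. Let $Z$ and $Z'$ be independent exponential variables with rates $1$ and $\epsilon$, and put $T=\min(Z,Z')$, $U_0=e^{-Z}$ and $U_1=e^{-(1+\epsilon)T}$. Since $T$ increases with $Z$ and $Z-T$ is independent of $T$, each rank is stochastically increasing in the other. Yet $U_1<U_0$ whenever $Z<Z'$. Under a location shift $\tau\downarrow0$, we thus have $\Pr(\Delta>0)\to\Pr(U_1\ge U_0)\le\epsilon$.

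The bounds weaken gradually if symmetry fails. Under Assumption \ref{a:gam} and only the covariance condition in Assumption \ref{a:pd}, applying Theorem \ref{t:main} to $(\mu+\mu^t)/2$ in identity \eqref{eq:split} of the Appendix gives
\[
\mu(E)\ge\frac{r+H/r+(\Gamma-1)M}{\Gamma+1}.
\]
All of the conditional bounds can be averaged over $x$ to bound the unconditional distribution.

\subsection{Identification When the Treatment Is Endogenous}

Theorems \ref{t:gam} and \ref{t:main} concern only the copula. The resulting bounds therefore remain valid whenever the marginals are identified, for instance by an instrument as in \citet{CH}. Without an instrument, we use the two stochastic dominance conditions in \citet{Lee}, the first of which goes back to \citet{BGIM}. Let $F_{d|d'}$ be the distribution function of $Y_d$ given $D=d'$.

\begin{assumption}\label{a:mts} $F_{d|1}\le F_{d|0}$ for $d=0,1$. \end{assumption}
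\begin{assumption}\label{a:mtr} $F_{1|d}\le F_{0|d}$ for $d=0,1$. \end{assumption}

Let $E^o_\delta$ be the staircase $E^-_\delta$ computed from the observed distributions $F_{1|1}$ and $F_{0|0}$. Assumption \ref{a:unc} is not imposed in the next result.

\begin{theorem}\label{t:endo}
(i) Under Assumption \ref{a:mts} and one of Assumptions \ref{a:gam}--\ref{a:sl}, the sharp lower bound on $F_\Delta(\delta)$ is the corresponding $\underline P(E^o_\delta)$. This remains true if Assumption \ref{a:mtr} also holds.

(ii) Under Assumptions \ref{a:gam} and \ref{a:mtr}, $\Pr(\Delta<0)\le\Gamma/(\Gamma+1)$.
\end{theorem}

\section{Estimation of Bounds and Confidence Bands}\label{sec:est}

We estimate each staircase from the inside. Since the results above hold for every staircase, they can be applied directly to the estimates.

\begin{assumption}\label{a:iid} The observations $(Y_i,D_i,X_i)$ are i.i.d. For a chosen set $N$ containing $x$ and a known $b\ge0$, we have $\sup_y|\Pr(Y_d\le y\mid X=x')-F_d(y)|\le b$ for all $x'\in N$ and $d=0,1$. \end{assumption}

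For a discrete covariate, one takes $N=\{x\}$ and $b=0$. For a continuous covariate, $N$ is a ball and $b$ comes from a Lipschitz or H\"older bound. Let $\hat F_d$ be the empirical distribution function of the $n_d$ outcomes with $D_i=d$ and $X_i\in N$. Put $\hat Q_d(u)\equiv\inf\{y:\hat F_d(y)\ge u\}\in[-\infty,\infty]$ and $\epsilon_d\equiv b+\sqrt{\log(4/\alpha)/(2n_d)}$. Define the staircases
\begin{align*}
\hat E^-_\delta&\equiv\{(u,v):\hat Q_1(u+\epsilon_1)-\hat Q_0(v-\epsilon_0)\le\delta\},\\
\hat E^+_\delta&\equiv\{(u,v):\hat Q_1(v-\epsilon_1)-\hat Q_0(u+\epsilon_0)>\delta\},
\end{align*}
and take both to be empty if $n_0n_1=0$. Let $\kappa\equiv4\max(\epsilon_0,\epsilon_1)$ and $\omega_E(s)\equiv\lambda\{u\in R:w(u)\le s\}$.

\begin{theorem}\label{t:band} Let Assumptions \ref{a:unc} and \ref{a:iid} hold. Let $B=B_\Gamma$ under Assumption \ref{a:gam}, or $B\in\{B_S,B_H\}$ under Assumption \ref{a:pd}. At every sample size, with probability at least $1-\alpha$,
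\[
B(\hat E^-_\delta)\le F_\Delta(\delta)\le1-B(\hat E^+_\delta)\qquad\text{for all }\delta\in\mathbb R.
\]
On the same event, for every $E=E^\pm_\delta$ and its estimate $\hat E$,
\[
B(\hat E)\ge B(E)-\tfrac12\omega_E(\kappa)-\kappa
\]
for $B\in\{B_\Gamma,B_S\}$. For $B_H$ the same holds after subtracting a further $\sqrt\kappa$.
\end{theorem}

As $\kappa\to0$, the term $\omega_E(\kappa)$ vanishes provided that $\lambda\{u:Q_1(u)-Q_0(u)=\delta\}=0$. It measures the share of quantiles at which the sample cannot tell on which side of $\delta$ the quantile treatment effect lies.

\section{Asymptotic Theory}\label{sec:asy}

We next ask how large an experiment must be to show that most people benefit. Consider a fixed subgroup and two independent samples of size $n$ from $F_0$ and $F_1$. We maintain either Assumption \ref{a:pd} or Assumption \ref{a:sl} and test
\[
\mathcal H_0:\ \Pr(\Delta>0)\le\tfrac12 .
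\]
A test has level $\alpha$ if it rejects with probability at most $\alpha$ for every structure in $\mathcal H_0$, with arbitrary continuous marginals. We evaluate power at $F_0=\Phi$ and $F_1=\Phi(\cdot-\tau_n)$, where $\tau_n\downarrow0$. By Corollary \ref{c:mw}, these marginals are incompatible with $\mathcal H_0$. Let $p_n\equiv(n\log n)^{-1/3}$.

\begin{theorem}\label{t:test} Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] There is a sequence of level-$\alpha$ tests, not depending on $\tau_n$, whose power tends to one whenever $\tau_n/p_n\to\infty$.
\item[(ii)] If $\tau_n/p_n\to0$, the limiting power of every sequence of level-$\alpha$ tests is at most $\alpha$.
\end{enumerate}
\end{theorem}

With an unrestricted copula, no sample size is enough unless the shift exceeds $2\Phi^{-1}(3/4)\approx1.35$. Under rank slippage, a sample size of order $\tau^{-3}/\log(1/\tau)$ is necessary and sufficient. This exceeds the order $\tau^{-2}$ needed to detect an average effect. The reason is that the guaranteed majority has a margin of order $\tau$, so dominance must be verified out to tail probabilities of that order.

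\section{Numerical Illustration}\label{sec:num}

Table \ref{tab} reports lower bounds on the share who benefit when $F_0=\Phi$ and $F_1=\Phi(\cdot-\tau)$. Here $r=1$, $M=2\Phi(\tau/2)-1$ and $\theta=\Phi(\tau/\sqrt2)$. The upper bound is one in every model, because each allows rank invariance. The proof of Corollary \ref{c:mw} shows that, for $0<\tau\le1$,
\begin{equation}\label{eq:normal}
\frac14+\frac\theta2\ \le\ \Psl(E^+_0)\ \le\ \frac12+\frac{\tau}{4\sqrt\pi}+10^{-8}.
\end{equation}
The column for rank slippage shows both ends of this bracket.

\begin{table}[h]
\centering
\caption{Sharp lower bounds on $\Pr(\Delta>0)$ for a normal shift}\label{tab}
\medskip
\begin{tabular}{cccccc}\hline
$\tau$ & Makarov & $\Gamma=2$ & Exchangeable & Rank slippage & Value under independence\\\hline
0.1 & 0.040 & 0.347 & 0.500 & 0.514--0.514 & 0.528\\
0.3 & 0.119 & 0.373 & 0.500 & 0.542--0.542 & 0.584\\
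0.5 & 0.197 & 0.399 & 0.500 & 0.569--0.571 & 0.638\\
1.0 & 0.383 & 0.461 & 0.500 & 0.630--0.641 & 0.760\\\hline
\end{tabular}
\end{table}

No assumption that allows independent potential outcomes can give a lower bound above the last column. At $\tau=0.3$, rank slippage closes about nine tenths of the gap between that value and the Makarov bound.

\section{Conclusion}\label{sec:con}

If departures from rank invariance are unsystematic, the marginal distributions say much more about individual effects than the Makarov bounds suggest. We have obtained the sharp bounds under bounded asymmetry and located them under rank slippage up to an optimal factor of about $1.03$ in one term. We have also provided confidence bands and the detection boundary for a majority.

Some questions remain open. We do not have a closed form for the exact bound under rank slippage, and we do not know whether it always equals the bound under positive definiteness. Our sharpness results are pointwise in $\delta$, not uniform in the sense of \citet{FR}. It would also be useful to study ordinal outcomes, where ties must be handled.

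\appendix
\section{Mathematical Proofs}

\subsection{Preliminary Lemmas}

Fix a staircase $E$. If $r=0$, then $M=S=H=0$ and rank invariance gives $\mu(E)=0$, so Theorem \ref{t:gam} and parts (i) and (iii) of Theorem \ref{t:main} are immediate. In proving them we assume $r>0$.

Let $A\equiv E\cap E^t$. A pair belongs to $A$ if and only if the closed interval between its coordinates is a window. In particular, $A\subset R^2$ and $A$ contains the diagonal of $R^2$. Call a measure $\rho$ \emph{positive definite} if $\rho=\rho^t$ and $\int g(u)g(v)\,d\rho\ge0$ for all bounded measurable $g$. A copula satisfying Assumption \ref{a:pd} is positive definite. For a measure $\rho$ on $R^2$ with marginals $\lambda|_R$, let $\bar\rho$ be the copula obtained by adding the image of $\lambda|_{R^c}$ under $u\mapsto(u,u)$.

\begin{lemma}\label{l:red}
(i) Every copula $\mu$ satisfies $\mu(E)\ge M$ and $\mu(E)+\mu^t(E)\ge r$.

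(ii) If $\mu$ is a positive definite copula, there is a positive definite $\rho$ with marginals $\lambda|_R$ such that $2\mu(E)\ge r+\rho(A)$.

(iii) If $\rho$ has marginals $\lambda|_R$, then $\bar\rho(E)=\rho(E)$. If also $\rho=\rho^t$, then $2\bar\rho(E)=r+\rho(A)$.
\end{lemma}

\begin{proof}
If $[u,v]$ is a window, then $E\supset(0,v]\times[u,1)$, so $\mu(E)\ge v-u$. This is the Makarov bound. If $u\in R$, then $(u,v)\in E$ for $v\ge u$ and $(v,u)\in E$ for $v\le u$. Hence
\begin{equation}\label{eq:pt}
\mathbf 1_E+\mathbf 1_{E^t}=\mathbf 1_{E\cup E^t}+\mathbf 1_A\ \ge\ \mathbf 1\{u\in R\text{ or }v\in R\}+\mathbf 1_A,
\end{equation}
with equality on $R^2$. The diagonal over $R^c$ does not meet $E$, so (i) and (iii) follow.

For (ii), let $\rho$ be the sum of $\mu|_{R^2}$ and the image of $\mu|_{R\times R^c}$ under $(u,v)\mapsto(u,u)$. Both terms are positive definite, and $\rho$ has marginals $\lambda|_R$. Integrating \eqref{eq:pt} gives $2\mu(E)\ge r+\mu(R\times R^c)+\mu(A)=r+\rho(A)$.
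\end{proof}

\begin{lemma}\label{l:low} Let $C\supset R$ be a Borel set with $\lambda(C)>0$, and let $\rho$ be positive definite with marginals $\lambda|_C$. Then $\rho(A)\ge H/\lambda(C)$. \end{lemma}

\begin{proof}
Let $k$ be the density of the first marginal of $\rho|_A$. Fix $\epsilon>0$ and a window $W$, and put $g=\mathbf 1_W/(k+\epsilon)$. Positive definiteness, applied to $g-\lambda(C)^{-1}\int g$, gives the first inequality in
\[
\frac{(\int g)^2}{\lambda(C)}\le\int g(u)g(v)\,d\rho\le\int_A\frac{g(u)^2+g(v)^2}{2}\,d\rho=\int g^2k\le\int g .
\]
The second inequality uses $W^2\subset A$. Thus $\int_W(k+\epsilon)^{-1}\le\lambda(C)$ for every window, and $a=[\lambda(C)(k+\epsilon)]^{-1}$ is feasible. It follows that $H\le\lambda(C)(\rho(A)+\epsilon)$. Let $\epsilon\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gam}}

\begin{proof}
Transposing Assumption \ref{a:gam} shows that $\Gamma\mu-\mu^t$ is a nonnegative measure. Its marginals are $(\Gamma-1)\lambda$. By Lemma \ref{l:red}(i),
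\begin{equation}\label{eq:split}
(\Gamma+1)\mu(E)=(\mu+\mu^t)(E)+(\Gamma\mu-\mu^t)(E)\ge r+(\Gamma-1)M,
\end{equation}
and also $\mu(E)\ge M$. Hence $\PG(E)\ge B_\Gamma(E)$.

We now prove sharpness. If $M=r$, rank invariance attains the bound. Otherwise, let $q(s)=\inf\{u:\lambda(R\cap(0,u))\ge s\}$ for $s\in(0,r)$. This map carries Lebesgue measure to $\lambda|_R$, and $q(s)-q(s')\ge s-s'$ for $s>s'$. Therefore
\begin{equation}\label{eq:far}
s-s'>M\quad\Longrightarrow\quad(q(s),q(s'))\notin E .
\end{equation}
For a measure-preserving map $\sigma$ of $(0,r)$, let $\rho$ be the image of Lebesgue measure under $s\mapsto(q(s),q(\sigma(s)))$.

If $M<r/2$, choose $m\in(M,r/2)$ and let $\sigma(s)=s-m$ modulo $r$. Applying \eqref{eq:far} for $s>m$ gives $\rho(E)\le m$. For $s<m$ we have $\sigma(s)-s=r-m>M$, so $\rho^t(E)\le r-m$. The copula $\mu=(\Gamma\bar\rho+\bar\rho^t)/(\Gamma+1)$ satisfies Assumption \ref{a:gam}, and $\mu(E)\le(r+(\Gamma-1)m)/(\Gamma+1)$.

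If $r/2\le M<r$, choose $m\in(M,r)$. Let $\sigma$ exchange $s$ and $s+m$ for $s<r-m$ and fix all other points. Then $\bar\rho$ is symmetric, and \eqref{eq:far} gives $\bar\rho(E)\le m$.

In both cases, let $m\downarrow M$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of (i)]
The first inequality follows from Lemma \ref{l:red}(ii) and Lemma \ref{l:low} with $C=R$. The second holds because Assumption \ref{a:sl} implies Assumption \ref{a:pd}. We prove the third in five steps.

\emph{Step 1: a minimizer.} For an integer $\ell\ge1$, let $H_\ell$ be the value of \eqref{eq:H} with the additional constraint $\int_Ra\le\ell$. Replacing a feasible $a$ by $\min(a,\ell)$ shows that $H_\ell\le H+1/\ell$. By \citet{Kom}, every bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere. Apply this to a minimizing sequence. By convexity, the means satisfy the constraints and again form a minimizing sequence. By Fatou's lemma, their limit $a$ satisfies the constraints and has $\int_R1/a\le H_\ell$. In particular, $0<a<\infty$ almost everywhere, and $a$ is a minimizer.

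\emph{Step 2: a change of scale.} Put $\chi(u)=\int_{R\cap(0,u)}a$ and $L=\chi(1)\le\ell$. For $s\in(0,L)$, let $q(s)=\inf\{u:\chi(u)\ge s\}$. Then $\chi(q(s))=s$, and $q$ carries Lebesgue measure to $a\,d\lambda|_R$. Define $f=1/(a\circ q)$ almost everywhere on $(0,L)$, and $f=0$ elsewhere. Then $q$ carries $f(s)\,ds$ to $\lambda|_R$, and
\[
\int f=r,\qquad\int f^2=H_\ell .
\]
Feasibility of $a$ implies that
\begin{equation}\label{eq:sep}
(q(s),q(s'))\in A\quad\Longrightarrow\quad|s-s'|\le1 .
\end{equation}

\emph{Step 3: the first-order condition.} Let $\zeta\ge0$ be smooth with compact support, and let $\eta(s)=\sum_{j\ge0}\zeta'(s+j)$. The function $\eta$ is bounded, and $\int_s^{s+1}\eta=-\zeta(s)\le0$ for all $s$. For small $\epsilon>0$, the function $1+\epsilon\eta$ is positive. Put $a_\epsilon=a\cdot(1+\epsilon\,\eta\circ\chi)$. For a window $[u,v]$,
\[
\int_u^va_\epsilon=\int_{\chi(u)}^{\chi(v)}(1+\epsilon\eta)\le\int_{\chi(u)}^{\chi(u)+1}(1+\epsilon\eta)\le1 .
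\]
Since $\ell$ is an integer, we also have $\int_Ra_\epsilon\le\int_0^\ell(1+\epsilon\eta)\le\ell$. Optimality of $a$ therefore gives $\int f^2/(1+\epsilon\eta)\ge\int f^2$. Letting $\epsilon\downarrow0$ yields
\[
0\ge\int f^2\eta=\int\Psi\zeta',\qquad\text{where }\Psi(s)\equiv\sum_{j\ge0}f(s-j)^2 .
\]
The function $\Psi$ is locally integrable and vanishes on $(-\infty,0)$. Since $\zeta\ge0$ was arbitrary, its distributional derivative is a nonnegative measure $\nu$. As $f(s)^2=\Psi(s)-\Psi(s-1)$, we may change $f$ on a null set so that
\begin{equation}\label{eq:foc}
f(s)^2=\nu((s-1,s])\qquad\text{for all }s .
\end{equation}
The measure $\nu$ has compact support because $f$ vanishes almost everywhere outside $(0,L)$. Integrating \eqref{eq:foc} gives $\nu(\mathbb R)=H_\ell$. Consequently, $f$ is bounded, has at most countably many discontinuities, and satisfies $\sum_{j\in\mathbb Z}f(s+j)^2=H_\ell$ for every $s$.

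\emph{Step 4: the constant.} Let $G(s)=\sum_{j\in\mathbb Z}f(s+j)$, so that $\int_0^1G=r$ and $\gamma\equiv\inf G\ge\sqrt{H_\ell}>0$. For $0\le s<s'<1$, put $m_j=\nu((s+j,s'+j])$ and $m'_j=\nu((s'+j,s+j+1])$. By \eqref{eq:foc},
\[
G(s)=\sum_j\sqrt{m_j+m'_j},\qquad G(s')=\sum_j\sqrt{m'_j+m_{j+1}} .
\]
Both sums lie between $\Sigma/\sqrt2$ and $\Sigma$, where $\Sigma=\sum_j(\sqrt{m_j}+\sqrt{m'_j})$. Hence $\gamma\le G\le\sqrt2\gamma$. We finish as in the proof of the Kantorovich inequality. From $(G-\gamma)(\sqrt2\gamma-G)\ge0$ we get $\sqrt2\gamma^2/G\le(1+\sqrt2)\gamma-G$, and therefore
\begin{equation}\label{eq:kant}
r\int_0^1\frac{ds}{G(s)}\le\frac{r\,[(1+\sqrt2)\gamma-r]}{\sqrt2\gamma^2}\le\frac{(1+\sqrt2)^2}{4\sqrt2}=c_* .
\end{equation}

\emph{Step 5: the latent types.} Fix $h>1$. For $s\in[0,h)$, let $G_h(s)=\sum_jf(s+jh)$. For almost every $s$ with $G_h(s)>0$, let $P_s$ be the probability measure on $R$ with mass $f(s+jh)/G_h(s)$ at $q(s+jh)$. Define
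\[
\rho_h=\int_0^hG_h(s)\,(P_s\otimes P_s)\,ds .
\]
Each marginal of $\rho_h$ is the image of $f(s)\,ds$ under $q$, which is $\lambda|_R$. The copula $\bar\rho_h$ is a mixture of i.i.d.\ laws, since its part outside $R^2$ is a mixture of point masses on the diagonal. It thus satisfies Assumption \ref{a:sl}. By \eqref{eq:sep}, two draws from $P_s$ form a pair in $A$ exactly when they coincide. Dominated convergence and \eqref{eq:kant} give, as $h\downarrow1$,
\[
\rho_h(A)=\int_0^h\frac{\sum_jf(s+jh)^2}{G_h(s)}\,ds\ \longrightarrow\ H_\ell\int_0^1\frac{ds}{G(s)}\ \le\ c_*\frac{H_\ell}{r}.
\]
Here the integrand is at most $\sup f$ and converges for almost every $s\in(0,1)$. Apply Lemma \ref{l:red}(iii) and let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\tau=1/\sqrt2$. Then $r=1$, and the windows are the intervals of length less than $\tau$. Put $I=(0,1-\tau]$ and $J=[\tau,1)$. A pair outside $A$ has one coordinate in each of $I$ and $J$. For a positive definite copula $\mu$, the choice $g=\mathbf 1_I-\mathbf 1_J$ gives
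\[
2\mu(I\times J)\le\mu(I^2)+\mu(J^2)\le2(1-\tau)-2\mu(I\times J).
\]
Hence $\mu(A)\ge\tau$, and $\Ppd(E^+_0)\ge(1+\tau)/2$ by Lemma \ref{l:red}(iii).

Next let $K=\sqrt2(1-\tau)+(2\tau-1)=2(\sqrt2-1)$. Take $a=\sqrt2/K$ on $I\cup J$ and $a=1/K$ elsewhere. Every subinterval of length $\tau$ has integral one, so $a$ is feasible and $H\le\int1/a=K^2=\tau/c_*$. Thus $\Ppd(E^+_0)\ge(1+c_*H)/2$, and (i) gives equality.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $a$ be feasible. For each window $W$, the Cauchy--Schwarz inequality gives $\lambda(W)^2\le\int_Wa\int_W1/a\le\int_R1/a$. Hence $M^2\le H$. Let $A'=\{(u,v)\in A:u<v\}$. Every horizontal or vertical section of $A'$ is contained in an increasing union of windows, so the integral of $a$ over it is at most one. Therefore
\[
S=\iint_{A'}du\,dv\le\frac12\iint_{A'}\Big(\frac{a(v)}{a(u)}+\frac{a(u)}{a(v)}\Big)du\,dv\le\int_R\frac1a .
\]
The constant function $1/m$ is feasible for every $m>M$, so $H\le rM$. The remaining claims follow from $r+M^2/r\ge2M$ and $(c_*-1)/2<0.016$.
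\end{proof}

\subsection{Proof of Corollary \ref{c:mw}}

\begin{proof}
(i) Take $E=E^+_0$. Since $F_1\le F_0$, we have $S=\int(F_0-F_1)\,dF_1=\theta-\frac12$. The function $Q_0$ is strictly increasing and $Q_1\ge Q_0$, so $Q_1(v)>Q_0(u)$ whenever $v>u$. It follows that, for all $u$ and $v$,
\[
\sgn(Q_1(v)-Q_0(u))+\sgn(Q_1(u)-Q_0(v))\ge2\cdot\mathbf 1_A(u,v).
\]
By symmetry of $\mu$ and Lemma \ref{l:low} with $C=(0,1)$, we get $\mathbb E[\sgn\Delta]\ge\mu(A)\ge H\ge S$. The second claim is Theorem \ref{t:main} with $r=1$.

(ii) Let $f_0$ be the density and $V$ its total variation. Fix $h\in(\tau,1/V)$ and let $G(s)=\sum_jf_0(s+jh)$. Comparing this Riemann sum with $\int f_0=1$ gives $hG\ge1-hV$. Draw a type $s$ from the density $G$ on $[0,h)$. Given $s$, let $Y_0$ and $Y_1-\tau$ be i.i.d.\ with mass $f_0(s+jh)/G(s)$ at $s+jh$. The marginals are $F_0$ and $F_1$, and Assumption \ref{a:sl} holds. The variable $\Delta-\tau$ is symmetric and takes values in $h\mathbb Z$. Since $h>\tau$,
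\[
\mathbb E[\sgn\Delta]=2\Pr(\Delta>0)-1=\Pr(\Delta=\tau)=\int_0^h\frac{\sum_jf_0(s+jh)^2}{G(s)}\,ds\le\frac{h\int f_0^2}{\inf_shG(s)} .
\]
Letting $h\downarrow\tau$ shows that the infimum of this quantity is at most $\tau\int f_0^2/(1-\tau V)$. The difference of two independent draws from $F_0$ has a continuous symmetric density with value $\int f_0^2$ at zero. Hence $\theta-\frac12=\tau\int f_0^2+o(\tau)$, and (ii) follows from (i).

For $f_0=\varphi$ and $h\le1.01$, Poisson summation gives $hG\ge1-2\sum_{k\ge1}e^{-2\pi^2k^2/h^2}\ge1-10^{-8}$. Since $\int\varphi^2=1/(2\sqrt\pi)$, this proves \eqref{eq:normal}.
\end{proof}

\subsection{Proof of Theorem \ref{t:endo}}

\begin{proof}
(i) Assumption \ref{a:mts} implies $F_1\ge F_{1|1}$ and $F_0\le F_{0|0}$. Hence $E^o_\delta\subset E^-_\delta$ and $F_\Delta(\delta)\ge\underline P(E^o_\delta)$. Conversely, couple $F_{1|1}$ and $F_{0|0}$ by any admissible copula, and let $D$ be independent of the pair with its observed distribution. This structure reproduces the data and satisfies Assumption \ref{a:mts} with equality, so the bound is sharp. If the true structure satisfies both dominance conditions, then $F_{1|1}\le F_{0|1}\le F_{0|0}$, and the constructed one satisfies Assumption \ref{a:mtr} as well.

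(ii) Assumption \ref{a:mtr} implies $Q_1\ge Q_0$. Apply Theorem \ref{t:gam} to the staircase $\{(u,v):Q_1(v)\ge Q_0(u)\}$, for which $r=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:band}}

\begin{proof}
Condition on all $D_i$ and all indicators of $X_i\in N$. The claims are trivial if $n_0n_1=0$. Otherwise, the outcomes used in $\hat F_d$ are i.i.d.\ from a distribution function $\bar F_d$ with $\|\bar F_d-F_d\|_\infty\le b$. The inequality of \citet{Mas} states that $\Pr(\|\hat F_d-\bar F_d\|_\infty>s)\le2e^{-2n_ds^2}$. With probability at least $1-\alpha$, we thus have $\|\hat F_d-F_d\|_\infty\le\epsilon_d$ for both arms. On this event,
\begin{equation}\label{eq:q}
\hat Q_d(u-\epsilon_d)\le Q_d(u)\le\hat Q_d(u+\epsilon_d)\qquad\text{for all }u\in(0,1).
\end{equation}
Hence $\hat E^\pm_\delta\subset E^\pm_\delta$ for all $\delta$. Applying Theorems \ref{t:gam} and \ref{t:main} to $\hat E^\pm_\delta$ proves coverage.

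Use hats for the quantities attached to $\hat E$. By \eqref{eq:q}, removing a length $\kappa/2$ from each end of a window of $E$ leaves either the empty set or a window of $\hat E$. Thus $\hat w(u+\kappa/2)\ge w(u)-\kappa$ whenever $w(u)>\kappa$. It follows that
\[
r-\omega_E(\kappa)\le\hat r\le r,\qquad\hat M\ge M-\kappa,\qquad\max(\hat S,\hat M^2)\ge\max(S,M^2)-2\kappa r .
\]
These inequalities give the claims for $B_\Gamma$ and $B_S$. For $B_H$, let $\hat a$ be feasible for $\hat E$ and extend it by $+\infty$ to $R\setminus\hat R$. Then $\min(\hat a,\kappa^{-1/2})/(1+\sqrt\kappa)$ is feasible for $E$. Hence $H\le(1+\sqrt\kappa)(\hat H+r\sqrt\kappa)\le\hat H+r(2\sqrt\kappa+\kappa)$, where we used $\hat H\le r$. This gives the claim for $B_H$.
\end{proof}

\subsection{Proof of Theorem \ref{t:test}}

We write $p=p_n$ and $\tau=\tau_n$.

\begin{proof}[Proof of (i)]
Define $\psi(u)=\min\{1,\ p^{-1/2}\max(p,\min(u,1-u))\}$, which has Lipschitz constant $p^{-1/2}$. Let $\hat G$ be the empirical distribution function of $n$ independent uniform variables, and put
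\[
Z_n=\sup_{0\le u\le1}\frac{\sqrt n\,|\hat G(u)-u|}{\psi(u)} .
\]
The process $\hat G(u)/u-1$ is a reverse martingale, and $(\hat G(u)-u)/(1-u)$ is a martingale. Doob's inequality gives
\[
\mathbb E\sup_{u\ge p}\Big|\frac{\hat G(u)}u-1\Big|^2\le\frac4{np},\qquad\mathbb E\sup_{u\le p}|\hat G(u)-u|^2\le\frac{4p}{n(1-p)} .
\]
The same bounds hold at the other end of the interval, and $\sup_u\sqrt n|\hat G(u)-u|$ is tight. Hence $Z_n$ is tight, and its $(1-\alpha/2)$-quantile $c_n$ is bounded.

Let $\mathcal F_d$ be the set of continuous distribution functions $\tilde F$ with $\sqrt n|\hat F_d-\tilde F|\le c_n\psi(\tilde F)$ everywhere. Reject $\mathcal H_0$ if $B_S(E^+_0)>\frac12$ for every pair in $\mathcal F_0\times\mathcal F_1$. The true pair belongs to this set with probability at least $1-\alpha$, so the test has level $\alpha$ by Theorem \ref{t:main}.

Now suppose that $\tau/p\to\infty$. By tightness, it suffices to prove rejection for large $n$ on the event that $\sqrt n|\hat F_d-F_d|\le K\psi(F_d)$ for both arms, where $K$ is any fixed constant. Take any $(\tilde F_0,\tilde F_1)\in\mathcal F_0\times\mathcal F_1$. The Lipschitz property of $\psi$ and $np\to\infty$ imply that, for a constant $K'$ and all large $n$,
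\begin{equation}\label{eq:err}
|\tilde F_d-F_d|\le K'n^{-1/2}\psi(F_d)\le K'n^{-1/2}.
\end{equation}

Let $J=[-z,z]$ with $\Phi(-z)=p$, and let $\xi=F_0-F_1$. We claim that $n^{-1/2}\psi(F_0)=o(\xi)$ uniformly on $J$. Put $\tau'=\min(\tau,1/\log n)$, so that $\tau'/p\to\infty$ and $z\tau'\to0$. For $y\in J$, let $s=\Phi(-|y|)\in[p,\frac12]$. The usual bounds on the Mills ratio give, for some $c>0$,
\[
\xi(y)\ge\tfrac12\tau'\varphi(y)\ge c\,\tau's\sqrt{\log(1/s)} .
\]
If $s\le p^{1/3}$, we use $\psi(F_0(y))\le s/\sqrt p$ and $np^3\log n=1$ to bound $n^{-1/2}\psi(F_0)/\xi$ by $O(p/\tau')$. If $s>p^{1/3}$, we use $\psi\le1$ to bound it by $O((p/\tau')p^{1/6}\sqrt{\log n})$. This proves the claim.

Since $\psi(F_1)\le\psi(F_0)+\xi/\sqrt p$, we also have $n^{-1/2}\psi(F_1)=o(\xi)$ uniformly on $J$. By \eqref{eq:err}, $\tilde F_0>\tilde F_1$ on $J$ for large $n$. The quantities $\tilde r$ and $\tilde S$ of the staircase $E^+_0$ for this pair therefore satisfy
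\begin{align*}
1-\tilde r&\le\tilde F_1(-z)+1-\tilde F_1(z)\le2p+\tau\varphi(z-\tau)+2K'n^{-1/2}=o(\tau),\\
\tilde S&\ge\int\tilde F_0\,d\tilde F_1-\tfrac12\ge\Phi(\tau/\sqrt2)-\tfrac12-2K'n^{-1/2}=\frac{\tau}{2\sqrt\pi}+o(\tau).
\end{align*}
These bounds are uniform over the pairs. Hence $B_S\ge(\tilde r+\tilde S)/2>\frac12$ for all of them when $n$ is large.
\end{proof}

\begin{proof}[Proof of (ii)]
We remove the effect from the lowest quantiles. Let $\Phi(y_0)=\tau$ and $k=(1-\tau)/(1-\Phi(y_0-\tau))\le1$. Let $\tilde F_1$ have density $\varphi(y)$ for $y\le y_0$ and $k\varphi(y-\tau)$ for $y>y_0$. Its quantiles coincide with those of $F_0$ on $(0,\tau]$, and $\tilde F_1\ge F_1$. For the pair $(F_0,\tilde F_1)$, the staircase $E^+_0$ thus has $r\le1-\tau$ and $M\le\tau/\sqrt{2\pi}$. By Theorem \ref{t:main},
\[
\Psl(E^+_0)\le\tfrac12(r+c_*M)<\tfrac12 ,
\]
so this pair is generated by a structure in $\mathcal H_0$.

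For small $\tau$, the squared Hellinger distance between $\tilde F_1$ and $F_1$ is
\begin{align*}
&\int_{-\infty}^{y_0}\big(1-e^{\tau y/2-\tau^2/4}\big)^2\varphi(y)\,dy+\Big(\sqrt{1-\Phi(y_0-\tau)}-\sqrt{1-\tau}\Big)^2\\
&\qquad\le\tau^2\int_{-\infty}^{y_0}(|y|+\tau)^2\varphi(y)\,dy+\tau^2\varphi(y_0)^2=O\big(\tau^3\log(1/\tau)\big).
\end{align*}
Here we used $y_0^2\sim2\log(1/\tau)$, $\varphi(y_0)\sim\tau|y_0|$ and $\int_{-\infty}^{y_0}y^2\varphi(y)\,dy=|y_0|\varphi(y_0)+\tau$. If $\tau/p\to0$, this distance is $o(1/n)$. The total variation distance between the two laws of the sample then tends to zero, and the power of any level-$\alpha$ test is at most $\alpha+o(1)$.
\end{proof}

\end{document}
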